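\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^\omega}
\newcommand{\pop}{\mathsf{p}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\upharpoonright}}

\title{When Is a Union of Positional Objectives Positional?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An objective for games on graphs is \emph{positional} if Eve never needs memory in order to win. Kopczy\'nski conjectured in 2006 that prefix-independent positional objectives are closed under union. This is known to fail when positionality is assumed only on finite arenas. For arbitrary arenas, the conjecture has been confirmed on the first levels of the Borel hierarchy.

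We refute the conjecture in the form in which it is stated today. We describe, in ZFC, two prefix-independent objectives over four colors that are positional on all arenas, and whose union requires infinite memory on an arena of out-degree two.

The two objectives are not determined, whereas Kopczy\'nski's original definition includes determinacy. We show that this distinction is decisive: if there is a proper class of Woodin cardinals, then objectives over countably many colors that are both positional and determined are closed under countable unions. For projective objectives, the conjecture is independent of ZFC, provided that these cardinals are consistent. Both directions use a step that resembles the tightening of strategies that was developed for the typeness of good-for-games automata.
\end{abstract}

\section{Introduction}
Memory is the basic measure of the complexity of a strategy. In a game on a graph, Eve and Adam move a token along colored edges, and Eve wins if the resulting infinite word belongs to a given \emph{objective}. In synthesis, her strategy is the system being built, and its memory is the state that the system has to keep. The simplest strategies are the \emph{positional} ones, which look only at the current vertex. They suffice for parity objectives~\cite{EJ91}, and also for their unions, namely Rabin objectives~\cite{Kla94}.

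Kopczy\'nski conjectured that the passage from parity to Rabin is an instance of a general law: a union of prefix-independent positional objectives is positional~\cite{Kop06}, \cite[Conjecture~7.1]{Kop08}. The conjecture has two readings. In the recent literature, an objective is positional if Eve has a positional winning strategy wherever she has a winning strategy. This is the reading of \cite[Conjecture~1.1]{CO24} and of~\cite{OS26,COSW26}. Kopczy\'nski himself studied \emph{half-positional determinacy}, which requires in addition that Adam win from all the remaining vertices. For Borel objectives the two readings coincide.

The known results are as follows. Kopczy\'nski observed that closure fails for uncountable unions~\cite{Kop08}. Kozachinskiy refuted the variant in which positionality is assumed only on finite arenas~\cite{Koz24}. For finite and countable unions on arbitrary arenas, the published evidence is all positive. Ohlmann characterized positionality by means of well-ordered graphs~\cite{Ohl23}. Closure under countable unions holds for $\mathbf{\Sigma}^0_2$ objectives with a neutral letter~\cite{OS26}, and closure under finite unions holds for $\omega$-regular objectives~\cite{CO24} and for Boolean combinations of $\mathbf{\Sigma}^0_2$ sets~\cite{CO25b}. Most recently, Sun proved closure under countable unions for $\mathbf{\Pi}^0_3$ objectives~\cite{Sun26}. Casares and Ohlmann further conjectured that the memory needed for a union is at most the product of the memories needed for its two parts~\cite{CO25a,CO25b}.

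Our approach resembles the work of Boker, Kupferman, and Skrzypczak on good-for-games automata~\cite{BKS17}. They \emph{tighten} a strategy by replacing one memory of a state by another, and treat separately the runs with finitely many and with infinitely many replacements. They then prove \emph{typeness}: on the tightened structure, a complicated acceptance condition can be exchanged for a simple one, since otherwise paths of the strategy could be combined into a misclassified word. We take similar steps for strategies with infinitely many memories, using well-orders, as in~\cite{Ohl23}, to decide which memory replaces which.

We first show that the conjecture is false in its present-day reading. With a set $X\subseteq\Cantor$ we associate a union $W_X$ of co-B\"uchi objectives, one for each element of $X$. We prove that if $X$ is dense and has no perfect subset, then winning strategies for $W_X$ are locally of co-B\"uchi type, and so $W_X$ is positional. When $X$ is all of $\Cantor$, the objective is a non-positional uncountable union, of the kind noticed by Kopczy\'nski. Since $\Cantor$ is the union of two dense sets without perfect subsets, this objective is the union of two positional ones. We then reduce the number of colors to four.

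We continue with the original reading. Our counterexample uses the axiom of choice, and its objectives are neither Borel nor determined, so it does not refute this reading. In fact, we show that if there is a proper class of Woodin cardinals, then half-positionally determined objectives over countably many colors are closed under countable unions. Here the tightening proceeds in infinitely many nested rounds, in the spirit of progress measures~\cite{Kla94}, and its choices are made by averaging over measures, a method due to Martin~\cite{Mar70}. We do not claim that this theorem is provable in ZFC alone.

Section~\ref{sec:prelim} defines games and the tightening of strategies. Sections~\ref{sec:counter} and~\ref{sec:four} contain the counterexamples. Sections~\ref{sec:hom} and~\ref{sec:det} contain the positive results, first for homogeneous objectives and then for determined ones. Section~\ref{sec:cons} draws conclusions about memory and about projective objectives.

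\section{Preliminaries}\label{sec:prelim}

\subsection{Games}
Let $C$ be a finite or countable set of \emph{colors}. A \emph{graph} is a pair $G=\zug{V,E}$ with $E\subseteq V\times C\times V$. It may have any cardinality and may have dead ends. The \emph{label} of a path is its sequence of colors. We write $G[v]$ for the subgraph induced by the vertices reachable from $v$. A \emph{tree} is a graph in which every vertex is reached from a root by exactly one path, and a \emph{forest} is a disjoint union of trees. For a sequence $x$, we write $x\res n$ for its prefix of length $n$.

An \emph{objective} is a set $W\subseteq C^\omega$. Throughout the paper, objectives are nonempty and \emph{prefix-independent}: $w\in W$ iff $cw\in W$, for all $c\in C$ and $w\in C^\omega$. A graph \emph{satisfies} $W$ if the labels of all its infinite paths are in $W$.

An \emph{arena} is a graph without dead ends, in which some edges may be uncolored and every vertex belongs to Eve or to Adam. The owner of the current vertex chooses the next edge. An infinite path is a \emph{play}, and a finite path is a \emph{history}. Eve wins a play if its label is finite or belongs to $W$. A strategy maps the histories that end in the player's vertices to edges. It is \emph{positional} if it depends only on the last vertex. It has \emph{finite memory} if it depends only on the last vertex and on the state of a finite automaton that reads the edges of the history.

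The objective $W$ is \emph{positional} if in every arena Eve has a positional strategy that wins from all the vertices from which she has a winning strategy. It is \emph{determined} if in every arena and from every vertex, one of the players has a winning strategy. It is \emph{half-positionally determined} if it is positional and determined.

Uncolored edges are treated here as in~\cite{COSW26}, and they amount to a neutral letter. Allowing them strengthens our counterexamples, as the arenas on which the unions fail are fully colored. In the positive results they are part of both the hypothesis and the conclusion.

\subsection{Tightening Strategies}
Consider a graph $G$ and a well-order $\preceq$ on its vertices. A \emph{descent} is an infinite sequence of edges $e_j=\zug{z_j,c_j,z'_j}$ such that $z_{j+1}\preceq z'_j$ for all $j$. Its label is $c_0c_1\cdots$. Thus, a descent is a path in which the current vertex may be replaced, at every step, by a smaller one. The order is \emph{safe} for $W$ if the labels of all descents are in $W$, and $G$ is \emph{$W$-orderable} if it has a safe well-order.

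The next lemma is a form of Ohlmann's characterization~\cite{Ohl23}, and we include its proof. The first item is the tightening step: all the memories of a vertex are replaced by the least one.

\begin{lemma}\label{lem:order}
Let $W$ be an objective.
\begin{enumerate}
\item If every forest that satisfies $W$ is $W$-orderable, then $W$ is positional.
\item If $W$ is positional, then every graph that satisfies $W$ is $W$-orderable.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, fix an arena, and for every vertex $v$ from which Eve wins, fix a winning strategy $\sigma_v$. Let $M$ be the set of histories that start in such a vertex $v$ and agree with $\sigma_v$. For $h\in M$, let $r(h)$ be the longest prefix of $h$ that has no edges or ends with a colored edge. Let $G$ have the vertices $r(h)$, and an edge $\zug{r(h),c,he}$ whenever $he\in M$ and the edge $e$ has color $c$. Then $G$ is a forest that satisfies $W$. Let $\preceq$ be a safe well-order on it.

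For every vertex $v$ in which some history of $M$ ends, choose such a history $h_v$ with $r(h_v)$ least. In $v$, Eve makes the move prescribed after $h_v$. Consider a play that agrees with this positional strategy and starts in a vertex from which Eve wins. By induction, whenever it takes an edge $e$ from $v$ to $v'$, we have $h_ve\in M$, and hence $r(h_{v'})\preceq r(h_ve)$. If $e$ is uncolored, then $r(h_ve)=r(h_v)$. If $e$ has color $c$, then $\zug{r(h_v),c,r(h_ve)}$ is an edge of $G$. So the label of the play is finite or is the label of a descent.

For the second item, let $G=\zug{V,E}$ satisfy $W$. We may assume that $G$ has no dead ends, by attaching to each of them an infinite path with a label in $W$. Consider the arena in which Adam owns $V$ and Eve owns the nonempty subsets of $V$. There is a $c$-edge from $v$ to $S$ if $\zug{v,c,v'}\in E$ for some $v'\in S$, and there is an uncolored edge from $S$ to each of its elements. Eve wins from all of $V$ by always moving to such a $v'$. Hence, some positional strategy $g$ wins from all of $V$. Well-order $V$ by the enumeration $v_\alpha=g(V\setminus\{v_\gamma\mid\gamma<\alpha\})$. In a descent, the set $S_j=\{v\mid z_{j+1}\preceq v\}$ contains $z'_j$, and $g(S_j)=z_{j+1}$. Thus, $z_0,S_0,z_1,S_1,\ldots$ is a play that agrees with $g$ and has the same label as the descent.
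\end{proof}

A standard induction (see~\cite{Kop08,Ohl23}) allows us to order a graph part by part.

\begin{lemma}\label{lem:peel}
Let $G$ be a graph and $\mathcal P$ a class of graphs. Assume that every nonempty induced subgraph $H$ of $G$ has a vertex $v$ with $H[v]\in\mathcal P$. Then there is a map $o$ from the vertices of $G$ to ordinals that does not increase along edges, such that every nonempty set $o^{-1}(\alpha)$ induces a graph in $\mathcal P$. If all graphs in $\mathcal P$ are $W$-orderable, then so is $G$.
\end{lemma}

\begin{proof}
At stage $\alpha$, let $H$ be induced by the vertices that have no value yet. Choose $v$ with $H[v]\in\mathcal P$, and give the value $\alpha$ to the vertices of $H[v]$. An edge that leaves one of them ends in $H[v]$ or in a vertex with a smaller value. For the last claim, order the vertices by $o$, and break ties by safe orders of the parts. Along a descent, $o$ does not increase, and so it stabilizes. A suffix of the descent is then a descent in one part.
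\end{proof}

\begin{example}\label{ex:cobuchi}
For a nonempty $B\subseteq C$, consider the co-B\"uchi objective that requires almost all colors to be in $B$. A nonempty graph that satisfies it has a vertex from which only colors in $B$ are reachable, as otherwise we could concatenate infinitely many paths that contain other colors. Every order on the part reachable from this vertex is safe. By the two lemmas, the objective is positional.
\end{example}

\section{Closure Does Not Hold for Arbitrary Objectives}\label{sec:counter}

In this section the colors are the finite binary strings, so $C=\{0,1\}^*$. Two strings are \emph{comparable} if one is a prefix of the other, and a \emph{chain} is a set of pairwise comparable strings. For a nonempty $X\subseteq\Cantor$, let
\[W_X=\{w\in C^\omega\mid \text{for some $x\in X$, almost all colors in $w$ are prefixes of $x$}\}.\]
Note that $W_X$ is prefix-independent and that $W_X\cup W_Y=W_{X\cup Y}$. Recall that $X$ is \emph{dense} if every finite string has an extension in $X$, and that a set is \emph{perfect} if it is nonempty, closed, and has no isolated points.

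\begin{theorem}\label{thm:perfect}
For a dense $X\subseteq\Cantor$, the objective $W_X$ is positional iff $X$ has no perfect subset.
\end{theorem}

The heart of the proof is a typeness property. Although $W_X$ may be a union of uncountably many co-B\"uchi objectives, a single one is enough on some part of every graph.

\begin{lemma}\label{lem:type}
Let $X$ be dense and without a perfect subset, and let $G$ be a nonempty graph that satisfies $W_X$. Then there are a vertex $v$ and $x\in X$ such that all the colors in $G[v]$ are prefixes of $x$.
\end{lemma}

\begin{proof}
First, there is a vertex such that the colors on every path from it form a chain. Otherwise, every vertex starts a finite path with two incomparable colors, and by concatenating such paths we obtain a label outside $W_X$. We restrict $G$ to the part reachable from this vertex, so that the colors on \emph{every} path form a chain.

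Let $\Col(v)$ be the set of colors in $G[v]$. We claim that $\Col(v)$ is a chain for some $v$. Assume that it is not. We define finite paths $p_s$ for all $s\in\{0,1\}^*$, starting with a path $p_\epsilon$ that has no edges. From the end of $p_s$ we can reach two edges with incomparable colors $c_{s0}$ and $c_{s1}$. Let $p_{s0}$ and $p_{s1}$ be extensions of $p_s$ that end with these edges.

For $s\neq\epsilon$, the color $c_s$ is comparable with both $c_{s0}$ and $c_{s1}$. If one of the two were a prefix of $c_s$, it would be comparable with the other. Hence, $c_s$ is a proper prefix of both. It follows that for every $a\in\Cantor$, the strings $c_{a\res n}$ converge to some $x_a\in\Cantor$, and that the map $a\mapsto x_a$ is continuous and injective. The paths $p_{a\res n}$ converge to an infinite path. Its label is in $W_X$ and contains arbitrarily long prefixes of $x_a$, so $x_a\in X$. Thus, $\{x_a\mid a\in\Cantor\}$ is a perfect subset of $X$, a contradiction.

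Finally, let $\Col(v)$ be a chain. If $\Col(v')$ is finite for some $v'$ in $G[v]$, then by density it consists of prefixes of some $x\in X$, and we are done. Otherwise, $\Col(v)$ consists of prefixes of a unique $x\in\Cantor$, and from every vertex of $G[v]$ we can reach arbitrarily long colors. So some infinite path in $G[v]$ contains arbitrarily long prefixes of $x$. Its label is in $W_X$, and therefore $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Assume that $X$ has no perfect subset. Let $\mathcal P$ consist of the graphs all of whose colors are prefixes of a single element of $X$. Every well-order on such a graph is safe. By Lemmas~\ref{lem:type} and~\ref{lem:peel}, every graph that satisfies $W_X$ is orderable. By Lemma~\ref{lem:order}, $W_X$ is positional.

For the other direction, let $P\subseteq X$ be perfect. Call a string $s$ \emph{splitting} if both $s0$ and $s1$ have extensions in $P$. Consider an arena with one vertex $v$ of Eve, and a vertex $a_s$ of Adam for every splitting $s$. There is an edge of color $s$ from $v$ to $a_s$, and there are edges of colors $s0$ and $s1$ from $a_s$ to $v$. Eve wins by always choosing a splitting string that extends the last color, as the colors then converge to an element of $P$. A positional strategy always moves to the same $a_s$, and Adam defeats it by alternating between $s0$ and $s1$.
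\end{proof}

A \emph{Bernstein set} is a set $X\subseteq\Cantor$ such that both $X$ and its complement $\overline X$ meet every perfect set. Such sets exist in ZFC, and they lack the Baire property~\cite[8.24]{Kec95}. Both $X$ and $\overline X$ are dense, and neither has a perfect subset.

\begin{corollary}\label{cor:false}
Positional objectives are not closed under union: for a Bernstein set $X$, the objectives $W_X$ and $W_{\overline X}$ are positional, and their union $W_{\Cantor}$ is not.
\end{corollary}

\section{Closure Does Not Hold for Four Colors}\label{sec:four}

The objectives of Section~\ref{sec:counter} use infinitely many colors, and the arena in which their union fails is infinitely branching. In this section we remove both features.

\begin{theorem}\label{thm:four}
There are two positional objectives over four colors whose union is a Borel set that requires infinite memory: in some fully colored countable arena of out-degree at most two, Eve wins for the union, but not with a finite-memory strategy.
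\end{theorem}

Let $C=\{0,1,\pop,\#\}$. We read the colors as operations on a stack: $0$ and $1$ push a bit, $\pop$ pops a bit, and $\#$ empties the stack. A \emph{block} of a word is the infix between two consecutive occurrences of $\#$, and it is executed on an empty stack. A block is \emph{legal} if it never pops the empty stack. A legal block is \emph{open} if it ends with a nonempty stack. It \emph{follows} $x\in\Cantor$ if all the stack contents during its execution, read from the bottom, are prefixes of $x$. Let $U_X$ be the set of words that satisfy one of the following conditions.
\begin{enumerate}
\item[(i)] There are only finitely many occurrences of $\#$.
\item[(ii)] Almost all blocks are legal, and infinitely many blocks are open.
\item[(iii)] For some $x\in X$, almost all blocks are legal and follow $x$.
\end{enumerate}
Again, $U_X$ is prefix-independent and $U_X\cup U_Y=U_{X\cup Y}$. The role of (i) and (ii) is to accept the words that arise when a memory is replaced, infinitely often, by one with a lower stack.

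\begin{lemma}\label{lem:fourpos}
If $X$ is dense and has no perfect subset, then $U_X$ is positional.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:order} and~\ref{lem:peel}, it is enough to find, in every nonempty forest $H$ that satisfies $U_X$, a vertex $v$ such that $H[v]$ is orderable. If no $\#$-edge is reachable from some vertex $v$, then every order on $H[v]$ is safe, by (i). We thus assume that a $\#$-edge is reachable from every vertex.

Some $\#$-edge has a target $v$ such that no path from $v$, executed on an empty stack, pops the empty stack. Indeed, otherwise we could concatenate paths that end with $\#$ and obtain infinitely many illegal blocks. Every vertex $z$ of the tree $H[v]$ then has a well-defined stack content $\st(z)$, of height $h(z)$. Let $R$ be obtained from $H[v]$ by deleting the $\#$-edges whose source has a nonempty stack.

Let $\mathcal P$ consist of the subgraphs of $R$ that have no $\#$-edge, and those in which all the strings $\st(z)$ are prefixes of a single $x\in X$. We claim that $R$ and $\mathcal P$ satisfy the assumption of Lemma~\ref{lem:peel}. Let $R'$ be a nonempty induced subgraph of $R$. We may assume that a $\#$-edge is reachable in $R'$ from every vertex. Define a graph $G$ on the same vertices, colored by strings. For every finite path of $R'$ from $z$ to $z'$ that contains a $\#$-edge, and every vertex $y$ on this path, $G$ has the edge $\zug{z,\st(y),z'}$. An infinite path of $G$ expands to a path of $R'$ with infinitely many blocks, none of which is open. The label of the latter path satisfies (iii), and so $G$ satisfies $W_X$. Let $z$ and $x$ be given by Lemma~\ref{lem:type}. Every vertex $y$ of $R'[z]$ lies on a path from $z$ that contains a $\#$-edge. Hence, $\st(y)$ is a prefix of $x$, and the claim follows.

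Let $o$ be the map that Lemma~\ref{lem:peel} provides for $R$. We order the vertices of $H[v]$ first by $h$, then by $o$, and then by an arbitrary well-order. Consider a descent $e_j=\zug{z_j,c_j,z'_j}$ with label $w$. By (i), we may assume that it has infinitely many $\#$-edges, and we discard it up to and including the first one. Let $n_j$ be the number of pushes minus the number of pops in $w$ since the last $\#$ before position $j$.

At the beginning of a block, $n_j=h(z_j)=0$. A push or a pop changes both numbers in the same way, and the replacement of $z'_j$ by $z_{j+1}$ does not increase $h$. So within a block, $n_j-h(z_j)$ is nonnegative and nondecreasing, and it grows whenever $h(z_{j+1})<h(z'_j)$. It follows that all blocks are legal. It also follows that a block is open if a replacement in it decreases $h$, or if the $\#$-edge that ends it is not in $R$. If there are infinitely many such blocks, then $w$ satisfies (ii).

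Otherwise, from some block on, all the edges are in $R$, the replacements preserve $h$, and $n_j=h(z_j)$. Then $o$ does not increase, and the descent eventually stays in one set $o^{-1}(\alpha)$. The subgraph of $R$ induced by this set has a $\#$-edge, so its stack contents are prefixes of some $x\in X$. Hence, from some point on, every bit that $w$ pushes on a stack of height $k$ is the $(k+1)$-th bit of $x$. Thus, $w$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $X$ be a Bernstein set. By Lemma~\ref{lem:fourpos}, $U_X$ and $U_{\overline X}$ are positional. Their union $U_{\Cantor}$ is Borel, since for it condition (iii) says that from some point on, the blocks are legal and the stack contents form a chain.

The arena has the vertices $0,1,2,\ldots$, with one or two edges from each vertex to the next. They are grouped in rounds. In round $n\geq 0$, Eve pushes $n$ bits of her choice, Adam pushes one bit of his choice, and then $\pop^{n+1}\#$ is read. Let $s_n$ be the string pushed in round $n$. As no block is open, Eve wins iff $s_n$ is a prefix of $s_{n+1}$ for almost all $n$. She can ensure this by repeating $s_n$ in round $n+1$.

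Consider a strategy of Eve with $m$ memory states, and let $2^k>m$. From the beginning of any round $n$, Adam has $2^k$ ways to play the next $k$ rounds. Assume that in all of them, $s_l$ is a prefix of $s_{l+1}$ for every $n\leq l<n+k$. Then Eve pushes $2^k$ different strings in round $n+k$. This is impossible, as her string is determined by her memory state at the beginning of that round. Hence, Adam can violate the prefix condition after any given round, and he wins by doing so infinitely often.
\end{proof}

\section{Closure for Homogeneous Objectives}\label{sec:hom}

In the counterexamples, the co-B\"uchi objective that justifies a play depends on the entire play, and cannot be chosen in advance. In this section we show that such a choice can be made when the objectives are equipped with measures.

We recall the standard definition~\cite{MS89}. A \emph{tree on $C\times Z$} is a prefix-closed set $T$ of pairs $\zug{u,f}\in C^*\times Z^*$ with $|u|=|f|$. Let $T_u=\{f\mid\zug{u,f}\in T\}$. The \emph{projection} of $T$ is the set of words $w\in C^\omega$ for which some $f\in Z^\omega$ has $f\res n\in T_{w\res n}$ for all $n$. For an uncountable cardinal $\kappa$, an objective $W$ is \emph{$\kappa$-homogeneously Suslin} if it is the projection of such a tree $T$, and there are $\kappa$-complete ultrafilters $\mu_u$ on $Z^{|u|}$, for $u\in C^*$, with the following properties.
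\begin{enumerate}
\item[(H1)] $T_u\in\mu_u$.
\item[(H2)] If $A\in\mu_u$ and $u$ is a prefix of $u'$, then the set of sequences in $Z^{|u'|}$ with a prefix in $A$ belongs to $\mu_{u'}$.
\item[(H3)] If $w\in W$ and $A_n\in\mu_{w\res n}$ for all $n$, then some $f\in Z^\omega$ has $f\res n\in A_n$ for all $n$.
\end{enumerate}
By $\kappa$-completeness, a function on $T_u$ with fewer than $\kappa$ values is constant on a set in $\mu_u$. We call $W$ \emph{homogeneous} if it is $\kappa$-homogeneously Suslin for every $\kappa$.

\begin{theorem}\label{thm:hom}
If $W_0,W_1,\ldots$ are positional and homogeneous, then $W=\bigcup_i W_i$ is positional.
\end{theorem}

By Lemmas~\ref{lem:order} and~\ref{lem:peel}, it is enough to order a tree $G=\zug{V,E}$ that satisfies $W$. Let $\kappa>2^{|V|+\aleph_0}$, and for every $i$ let $T^i$ and $\mu^i_u$ witness that $W_i$ is $\kappa$-homogeneously Suslin. We view $T^i$ as a graph, with a $c$-edge from $\zug{u,f}$ to each of its extensions of the form $\zug{uc,f'}$. This graph satisfies $W_i$, so by Lemma~\ref{lem:order} it has a well-order that is safe for $W_i$.

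A \emph{cut} of $T^i$ is a downward-closed set of its vertices. Cuts are well-ordered by inclusion. We write $\dn q$ for the cut with maximum $q$. For a cut $B$ and a color $c$, let $B\cdot c$ be the downward closure of the targets of the $c$-edges with a source in $B$. We extend this to finite words, and write $q\cdot u$ for $(\dn q)\cdot u$. The operation is monotone, and $B\cdot u=\bigcup_{q\in B}q\cdot u$. Since the order is safe, for nonempty finite words $u_0,u_1,\ldots$ and vertices $q_0,q_1,\ldots$ of $T^i$ we have:
\begin{equation}\label{eq:chain}
\text{if $q_{k+1}\in q_k\cdot u_k$ for all $k$, then $u_0u_1\cdots\in W_i$.}
\end{equation}

We decompose $G$ into nested subtrees, which we call \emph{pieces}. Fix a map $\iota\colon\Nat\to\Nat$ that takes every value infinitely often. The only piece of level $0$ is $G$. A piece without edges is not decomposed further. Consider a piece $K$ of level $n$ that has an edge. Let $y$ be its root, let $u$ be the label of the path from the root of $G$ to $y$, and let $i=\iota(n)$. Every $f\in T^i_u$ assigns cuts of $T^i$ to the vertices of $K$, by
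\[\beta_f(y)=\dn\zug{u,f},\qquad \beta_f(z')=\beta_f(z)\cdot c\quad\text{for every edge $\zug{z,c,z'}$ of $K$.}\]
An edge $\zug{z,c,z'}$ is \emph{loose} for $f$ if $q\cdot c=\beta_f(z')$ for some $q\in\beta_f(z)$. Otherwise, it is \emph{tight}. We use two facts.
\begin{enumerate}
\item[(a)] If $\beta_f(z)$ has a maximum, then all the edges leaving $z$ are loose. In particular, this holds for $z=y$.
\item[(b)] If $\zug{z,c,z'}$ is tight and $B\subsetneq\beta_f(z)$ is a cut, then $B\cdot c\subsetneq\beta_f(z')$. Indeed, for $q\in\beta_f(z)\setminus B$ we have $B\cdot c\subseteq q\cdot c\subsetneq\beta_f(z')$.
\end{enumerate}

The \emph{shape} of $f$ consists of the preorder $\{\zug{z,z'}\mid\beta_f(z)\subseteq\beta_f(z')\}$ on the vertices of $K$ and the set of loose edges. There are fewer than $\kappa$ shapes. Hence, there is a set $F_K\in\mu^i_u$, contained in $T^i_u$, all of whose elements have the same shape. The \emph{children} of $K$, which are pieces of level $n+1$, are the trees that remain when the loose edges of this shape are deleted from $K$. By (a), one child is $\{y\}$, and the roots of the others are proper descendants of $y$. Fix a well-order on the children. The \emph{key} of a vertex $z$ in $K$ is the pair consisting of its class in the preorder and the child that contains it. Keys are well-ordered lexicographically.

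The pieces that contain a vertex $z$ form a sequence that ends with $\{z\}$, as their roots move toward $z$. Let $\preceq$ compare vertices lexicographically by their sequences of keys. Two distinct vertices eventually fall in different children of the same piece, so $\preceq$ is a linear order. We show that it is a safe well-order. Both properties rely on an analysis of \emph{branches}, namely infinite sequences $G=K_0,K_1,\ldots$ in which each piece is a child of the previous one.

\begin{lemma}\label{lem:branch}
For every branch there are an index $i$, levels $n_0<n_1<\cdots$ with $\iota(n_k)=i$, and elements $f_k\in F_{K_{n_k}}$, such that $\beta_{f_{k+1}}(z)\subsetneq\beta_{f_k}(z)$ for all $k$ and all vertices $z$ of $K_{n_{k+1}}$.
\end{lemma}

\begin{proof}
All the pieces of a branch have edges. So their roots are distinct and lie on one infinite path from the root of $G$. The label $w$ of this path belongs to some $W_i$. Let $n_0<n_1<\cdots$ be the levels with $\iota(n_k)=i$, let $y_k$ be the root of $K_{n_k}$, and let $d_k$ be its depth in $G$. By (H1) and (H3), there is an infinite sequence $f$ such that $f\res d\in T^i_{w\res d}$ for all $d$, and $f\res d_k\in F_{K_{n_k}}$ for all $k$. Let $f_k=f\res d_k$ and $q_k=\zug{w\res d_k,f_k}$.

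In $T^i$ there is a path from $q_k$ to $q_{k+1}$ with the same label as the path from $y_k$ to $y_{k+1}$. Hence, $\beta_{f_{k+1}}(y_{k+1})=\dn q_{k+1}\subseteq\beta_{f_k}(y_{k+1})$. All the edges of $K_{n_{k+1}}$ are tight for $f_k$, and at least one of them leaves $y_{k+1}$. By (a), the cut $\beta_{f_k}(y_{k+1})$ has no maximum, so the inclusion is strict. By (b), strictness propagates to all the vertices of $K_{n_{k+1}}$.
\end{proof}

\begin{lemma}\label{lem:wf}
The order $\preceq$ is a well-order.
\end{lemma}

\begin{proof}
Assume that $v_0\succ v_1\succ\cdots$. The keys of the $v_j$ in $K_0=G$ do not increase, so they stabilize, and almost all $v_j$ lie in one child $K_1$. Their keys in $K_1$ stabilize in turn, and so on. As the $v_j$ are distinct, this yields a branch. Let $f_k$ be as in Lemma~\ref{lem:branch}. For each $k$, the cut $\beta_{f_k}(v_j)$ has the same value $B_k$ for almost all $j$. By the lemma, $B_0\supsetneq B_1\supsetneq\cdots$, which is impossible for cuts.
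\end{proof}

\begin{lemma}\label{lem:safe}
The order $\preceq$ is safe for $W$.
\end{lemma}

\begin{proof}
Consider a descent $e_j=\zug{z_j,c_j,z'_j}$. We say that it \emph{settles} in a piece $K$ if for almost all $j$, the edge $e_j$ is in $K$, and $z'_j$ and $z_{j+1}$ have equal keys in all the pieces of lower levels that contain $K$. The descent settles in $G$. If it settles in $K$, then for almost all $j$, the key of $z_{j+1}$ in $K$ is at most that of $z'_j$. Hence, for $f\in F_K$ and almost all $j$,
\begin{equation}\label{eq:step}
\beta_f(z_{j+1})\subseteq\beta_f(z'_j)=\beta_f(z_j)\cdot c_j.
\end{equation}
Such a step $j$ \emph{gains} in $K$ if $e_j$ is loose or the inclusion in (\ref{eq:step}) is strict. We distinguish between two cases.

Assume first that the descent settles in some $K$ and gains in it infinitely often. Fix $f\in F_K$. For every gaining step $j$ there is $q_j\in\beta_f(z_j)$ with $\beta_f(z_{j+1})\subseteq q_j\cdot c_j$. For a loose edge this holds by definition. For a strict inclusion, take $q\in\beta_f(z'_j)\setminus\beta_f(z_{j+1})$, and choose $q_j\in\beta_f(z_j)$ with $q\in q_j\cdot c_j$. If $j<j'$ are consecutive gaining steps and $j$ is large enough, then (\ref{eq:step}) gives $q_{j'}\in\beta_f(z_{j'})\subseteq q_j\cdot c_j\cdots c_{j'-1}$. By (\ref{eq:chain}), a suffix of the label is in some $W_i$, and hence so is the label.

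Assume now that the descent gains only finitely often in every piece in which it settles. Let $K$ be such a piece. For almost all $j$, the edge $e_j$ is tight, and $z'_j$ and $z_{j+1}$ are in the same class of the preorder of $K$. So the child of $K$ is preserved by the edges and is not increased by the replacements. It therefore stabilizes, and the descent settles in that child. By induction, the descent settles in all the pieces of a branch.

Let $i$, $n_k$, and $f_k$ be as in Lemma~\ref{lem:branch}. Choose $j_0<j_1<\cdots$ such that for all $j\geq j_k$, the edge $e_j$ is in $K_{n_{k+1}}$ and (\ref{eq:step}) holds for $f_{k+1}$. By the lemma, there is $q_k\in\beta_{f_k}(z_{j_k})\setminus\beta_{f_{k+1}}(z_{j_k})$. Then $\beta_{f_{k+1}}(z_{j_k})\subseteq\dn q_k$, and (\ref{eq:step}) gives
\[q_{k+1}\in\beta_{f_{k+1}}(z_{j_{k+1}})\subseteq q_k\cdot c_{j_k}\cdots c_{j_{k+1}-1}.\]
By (\ref{eq:chain}) and prefix-independence, the label is in $W_i$.
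\end{proof}

Lemmas~\ref{lem:wf} and~\ref{lem:safe} show that $G$ is $W$-orderable, which completes the proof of Theorem~\ref{thm:hom}.\qed

\section{Closure for Determined Objectives}\label{sec:det}

We now turn to the original reading of the conjecture.

\begin{theorem}\label{thm:det}
Assume that there is a proper class of Woodin cardinals. Then every finite or countable union of half-positionally determined objectives over a countable set of colors is half-positionally determined.
\end{theorem}

A set $W\subseteq C^\omega$ is \emph{universally Baire} if for every compact Hausdorff space $Y$ and every continuous $g\colon Y\to C^\omega$, the set $g^{-1}(W)$ has the Baire property~\cite{FMW92}. Clearly, these sets are closed under countable unions. Large cardinals enter only through the following result.

\begin{theorem}[Martin, Steel, and Woodin; see \cite{MS89} and {\cite[Section~3.3]{Lar04}}]\label{thm:msw}
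If there is a proper class of Woodin cardinals, then a set of reals is universally Baire iff it is $\kappa$-homogeneously Suslin for every $\kappa$, and every projective set has these properties.
\end{theorem}

The next two lemmas are classical arguments, restated for arenas.

\begin{lemma}\label{lem:ub}
Every determined objective is universally Baire.
\end{lemma}

\begin{proof}
Let $W$ be determined and let $g\colon Y\to C^\omega$ be continuous. Consider the arena whose vertices are triples $\zug{O,u,P}$, where $O\subseteq Y$ is nonempty and open, $g(O)\subseteq uC^\omega$, and the player $P$ owns the vertex. A $c$-edge leads from this vertex to every vertex $\zug{O',uc,P'}$ in which $O'\subseteq O$ and $P'$ is the other player. This is the Banach--Mazur game on $Y$, except that each move has to fix one more color. Every move can be shrunk so that it does. Moreover, in a play from $\zug{O,\epsilon,\text{Adam}}$, every point that lies in all the chosen sets is mapped by $g$ to the label of the play.

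By the Banach--Mazur theorem~\cite[8.33]{Kec95}, if Eve wins from $\zug{O,\epsilon,\text{Adam}}$, then $g^{-1}(W)$ is comeager in $O$. If Adam wins, then $g^{-1}(W)$ is meager in the set that he chooses first. Thus, every nonempty open set has a nonempty open subset in which $g^{-1}(W)$ is meager or comeager. By the Banach category theorem~\cite[8.29]{Kec95}, $g^{-1}(W)$ has the Baire property.
\end{proof}

\begin{lemma}[cf.~\cite{Mar70,MS89}]\label{lem:homdet}
Every homogeneous objective is determined.
\end{lemma}

\begin{proof}
Fix an arena, an initial vertex, and an uncountable $\kappa$ greater than the number of edges. Let $T$ and $\mu_u$ witness that $W$ is $\kappa$-homogeneously Suslin. In an auxiliary game, Eve also plays an element of $Z$ after every colored edge. She wins if the label so far and her elements so far always form a pair in $T$. This game is closed, and hence determined. If Eve wins it, then she wins the original game.

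Otherwise, let $\sigma$ be a winning strategy of Adam in the auxiliary game. In the original game, after a history with label $u$, he takes the edge that $\sigma$ prescribes for a set of sequences $f$ that belongs to $\mu_u$. Assume that Eve wins a resulting play, with label $w$. For a finite prefix $u$ of $w$, let $A_u\in\mu_u$ be the intersection of $T_u$ with the countably many sets that Adam used at label $u$. There is a sequence $f$ of the same length as $w$ such that $f\res|u|\in A_u$ for all these $u$. This follows from (H2) if $w$ is finite, and from (H3) if $w\in W$. The play, together with $f$, agrees with $\sigma$ and is won by Eve, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:ub}, the given objectives are universally Baire, and hence so is their union. By Theorem~\ref{thm:msw}, all of them are homogeneous. The union is positional by Theorem~\ref{thm:hom}, and determined by Lemma~\ref{lem:homdet}.
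\end{proof}

\section{Consequences}\label{sec:cons}

Table~\ref{table} places our results among the earlier ones. The objectives of Theorem~\ref{thm:four} lie outside the scope of Theorem~\ref{thm:det}. Indeed, the continuous map that sends $x$ to the word with the blocks $(x\res n)\,\pop^n$, for $n\geq 1$, pulls $U_X$ back to $X$. A Bernstein set lacks the Baire property, so by Lemma~\ref{lem:ub} the objective $U_X$ is not determined.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Positional objectives & Closed under union & Reference\\
\hline\hline
Boolean combinations of $\mathbf{\Sigma}^0_2$ & Yes (finite unions) & \cite{CO25b}\\
$\mathbf{\Pi}^0_3$ & Yes (countable unions) & \cite{Sun26}\\
Projective & Independent of ZFC$^*$ & Corollary~\ref{cor:proj}\\
Determined & Yes (countable unions)$^*$ & Theorem~\ref{thm:det}\\
Arbitrary & No (two objectives) & Theorem~\ref{thm:four}\\
\hline
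\end{tabular}
\caption{Closure under union on arbitrary arenas. The starred entries rely on Woodin cardinals.}
\label{table}
\end{table}

\paragraph*{Memory.}
The \emph{memory} of an objective is the least number of memory states with which Eve can win all the games that she wins. The generalized conjecture of~\cite{CO25a,CO25b} states that if two prefix-independent objectives have memories $k_1$ and $k_2$, then their union has memory at most $k_1k_2$. Theorem~\ref{thm:four} refutes it already for $k_1=k_2=1$, and also excludes all weaker bounds.

\begin{corollary}
The union of two objectives of memory $1$ need not have finite memory.
\end{corollary}

\paragraph*{Projective objectives.}
One may hope to save the conjecture by restricting it to definable objectives. For the projective ones, the outcome depends on the axioms.

\begin{corollary}\label{cor:proj}
If ZFC is consistent with a proper class of Woodin cardinals, then ZFC neither proves nor refutes that the union of every two projective positional objectives is positional.
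\end{corollary}

\begin{proof}
With a proper class of Woodin cardinals, the statement follows from Theorems~\ref{thm:msw} and~\ref{thm:hom}. In the constructible universe, the reals have a $\Sigma^1_2$-good well-order~\cite[Chapter~25]{Jec03}, and it is standard that Bernstein's construction along this order yields a projective Bernstein set $X$. Then $U_X$ and $U_{\overline X}$ are projective and positional, and their union is not positional.
\end{proof}

\end{document}
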